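\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{\varsigma}
\newcommand{\Core}{\textnormal{E-Core}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\lVert #1\rVert_{\mathrm{av}}}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}

\title{Learning the Expected Core of\\ Strictly Convex Games at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team that shares a random reward is stable if no coalition expects to earn more on its own. The allocations with this property form the expected core. We study how many noisy evaluations of coalitions are needed to find one. For $\vs$-strictly convex games with $n$ players and failure probability $\delta$, Tran et al.\ proved that $O(n^{15}\vs^{-4}\log(n/\delta\vs))$ samples suffice, and asked for a lower bound. We show that the minimax sample complexity is $\Theta(n^{-2}\vs^{-2}\log(n/\delta))$. When $\vs$ is unknown, our algorithm \texttt{Estimate-and-Certify} stops by itself after $O(n^{-2}\vs^{-2}(\log^2 n+\log(1/\delta)+\log\log(1/\vs)))$ samples, and the iterated logarithm is unavoidable. Its stopping condition is a new test of exact core membership, based on feedback control and power iteration. We also remove strict convexity: every convex game with a full-dimensional core can be learned, at a cost polynomial in $n$ and in the inverse thickness of the core.
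\end{abstract}

\section{Introduction}

Reward allocation asks how the members of a team should divide what they earn together. The question comes from economics, and machine learning meets it when credit must be assigned to features, data sources or agents \cite{YP,Gemp,Harris}. One natural requirement is that no group of players should gain by leaving the team. The allocations that meet it form the \emph{core}.

When rewards are random and their distributions are unknown, a stable allocation has to be learned. Tran, Ta, Shi, Mandal, Du and Tran-Thanh \cite{Tran} formulated this task with bandit feedback: each query reveals one random reward of one coalition, and the output must satisfy every core constraint in expectation. They showed that the task is impossible if the core may be low-dimensional. For $\vs$-strictly convex games, their \texttt{Common-Points-Picking} algorithm succeeds with probability $1-\delta$ after
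\begin{equation}\label{eq:old}
O\!\left(\frac{n^{15}\log(n\delta^{-1}\vs^{-1})}{\vs^4}\right)
\end{equation}
samples, without knowing $\vs$. Under an additional geometric assumption with parameter $c_W$, they replace $n^{15}$ by $n^5c_W^4$. They left lower bounds open, and we know of no later improvement of \eqref{eq:old}.

This paper makes three contributions.
\textbf{(1)} We determine the minimax sample complexity. It is $\Theta(\log(n/\delta)/(n^2\vs^2))$, with absolute constants, for all $n\ge2$, $\delta\le1/4$ and $\vs\le1/(2n^2)$ (Theorem~\ref{thm:main}). Rewards in $[0,1]$ already force $\vs\le4/n^2$. For $\vs$ of order $n^{-2}$, the cost falls from $n^{23}$ to $n^2$, up to logarithms.
\textbf{(2)} We give a stopping condition that needs no knowledge of $\vs$ and is valid on all convex games. It costs at most a factor $O(\log n)$ over the minimax rate, plus a $\log\log(1/\vs)$ term that no algorithm can avoid (Theorem~\ref{thm:adaptive} and Proposition~\ref{prop:lil}).
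\textbf{(3)} We show that, among convex games, full dimensionality of the core is enough for learning. If every split of the team loses at least $\gamma$, then $\tilde O(n^3/\gamma^2)$ samples suffice and $\Omega(n^2/\gamma^2)$ are needed (Theorem~\ref{thm:general}).

\section{Related Work}

\paragraph{Stochastic Cooperative Games.}
Stability under random rewards was studied by Charnes and Granot \cite{CG} and by Suijs et al.\ \cite{Suijs}, who take the distributions as given. Pantazis et al.\ \cite{Pantazis} approximate the expected core from samples of every coalition. We work in the bandit model of \cite{Tran}, which is the closest earlier paper.

\paragraph{Learning the Core.}
Sampling methods for general games \cite{BPZ,YP,Gemp,Harris} satisfy the core constraints approximately, or for most coalitions. The algorithm of \cite{Tran} satisfies all of them. It estimates $n$ fixed vertices of the core and waits until their confidence sets determine a point of the simplex they span. Our first algorithm uses the thickness of the whole core, which can be far greater than that of the simplex. Testing whether a point lies in the convex hull of unknown means is studied in \cite{NST,QT} for an explicit list of distributions. Here there are up to $n!$ vertices.

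\paragraph{Learning the Shapley Value.}
Estimators that use each query for all players were developed in \cite{Jia,LY,Chen,LYL}. The estimator in Section~\ref{sec:alg} comes from this line of work. Its distribution of coalition sizes is that of Li and Yu \cite{LY}, and its unbiased form appears in \cite{Chen,LYL}. Tran et al.\ set Shapley approximation aside because it only bounds the distance to the core. Lemma~\ref{lem:margin} shows that, under strict convexity, it gives exact membership.

\paragraph{Sources of the Techniques.}
Our steering routine is in the spirit of Blackwell approachability \cite{Blackwell}. Repeatedly rescaling its error is an idea from feedback coding \cite{SK} and from the noisy power method \cite{HP}. The algorithm for general convex games uses matrix multiplicative weights \cite{AK}, as cut-matching games do \cite{KRV,COT}, and is analysed by the method of Ahlswede and Winter \cite{AW}. The lower bounds use standard changes of measure \cite{KCG,GMS}. The iterated logarithm in sequential testing goes back to Farrell \cite{Farrell}.

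\section{Problem Description}

\subsection{Preliminaries}

\paragraph{Notations.}
The players are $N=[n]$, with $n\ge2$. For $x\in\R^n$ and $S\subseteq N$, put $x(S)=\sum_{i\in S}x_i$. The indicator vector of $S$ is $\one_S$, and $e_i=\one_{\{i\}}$. A coalition is \emph{nontrivial} if it is neither $\varnothing$ nor $N$. For $x\in\R^d$ we write $\av x=\|x\|_2/\sqrt d$. Logarithms are natural, and $\kl(p,q)$ is the relative entropy between Bernoulli laws. The letter $C$ denotes an absolute constant that may change from line to line.

\paragraph{Stochastic Cooperative Games.}
Each coalition $S$ has a reward distribution on $[0,1]$ with mean $\mu(S)$, and $\mu(\varnothing)=0$. Let $H_N=\{x\in\R^n:x(N)=\mu(N)\}$.

\begin{definition}[\textbf{Convexity and strict convexity}]
A game is $\vs$-strictly convex, for $\vs>0$, if
\[
\mu(S\cup i)-\mu(S)\ge\mu(S'\cup i)-\mu(S')+\vs
\qquad\text{whenever }S'\subsetneq S\subseteq N\setminus i.
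\]
It is convex if this holds with $\vs=0$.
\end{definition}

\begin{definition}[\textbf{Expected core}]
$\Core=\{x\in H_N:x(S)\ge\mu(S)\text{ for all }S\subseteq N\}$.
\end{definition}

Adding players one at a time improves the term $\vs$ in the first definition to $\vs|S\setminus S'|$. In particular $\vs\binom n2\le\mu(N)\le1$, so $n^2\vs\le4$.

For an order $\omega$ of the players, the \emph{marginal vector} $\phi^\omega$ gives player $i$ the amount $\mu(P\cup i)-\mu(P)$, where $P$ is the set of its predecessors. In a convex game every marginal vector lies in $\Core$ \cite{Shapley}. So does their average $\phi$, the \emph{Shapley value}. Every point of $\Core$ is nonnegative, with coordinate sum at most $1$.

\subsection{Problem Setting}

As in \cite{Tran}, the learner knows $n$ and $\mu(N)$, and the game is convex. In each round the learner chooses a coalition and observes a fresh sample of its reward. Its choices may be adaptive and randomised.

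Fix $\delta\in(0,1/4]$. An algorithm \emph{learns a game with $T$ samples} if, with probability at least $1-\delta$, it stops after at most $T$ queries and returns a point of $\Core$. Let $T^\star(n,\vs,\delta)$ be the least $T$ for which some algorithm learns every $\vs$-strictly convex game with $T$ samples. We ask for $T^\star$, and for the extra cost of not knowing $\vs$.

\section{Learning the Expected Core}

\subsection{Geometric Intuition}

For a nontrivial coalition $B$, let $\phi^B$ be the average of $\phi^\omega$ over the orders that put $B$ first. In a convex game, $\phi^B\in\Core$. Strict convexity controls every coordinate of $\phi^B-\phi$.

\begin{lemma}\label{lem:margin}
In a $\vs$-strictly convex game the following hold.
\begin{enumerate}
\item[(i)] $\phi^B_i\le\phi_i-\vs(n-|B|)/2$ for $i\in B$, and $\phi^B_i\ge\phi_i+\vs|B|/2$ for $i\notin B$.
\item[(ii)] Every $x\in H_N$ with $\|x-\phi\|_\infty\le n\vs/4$ lies in $\Core$.
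\end{enumerate}
\end{lemma}

Part (ii) tells us what to estimate, and how accurately. It does not tell us when to stop, since $\vs$ is an unknown minimum of exponentially many quantities. For this we use part (i). If a candidate $z$ is close to $\phi$, the vectors $\phi^B-z$ realise every roughly balanced sign pattern. Adding them with feedback drives any vector of sum zero towards the origin. If $z$ violates a core constraint, all these vectors lie in one half-space, and there is a direction in which no progress is possible. Our stopping condition tells these two situations apart.

\subsection{\texttt{Estimate-and-Certify} Algorithm}\label{sec:alg}

\paragraph{Estimators.}
For disjoint $D,F\subseteq N$ with $m=|D|\ge1$, define a random vector $\Psi(D,F)$ as follows. If $m=1$, it is zero. Otherwise let $c_m=\sum_{k=1}^{m-1}(k(m-k))^{-1/2}$. Draw $k\in[m-1]$ with probability $(k(m-k))^{-1/2}/c_m$, and draw a uniform $k$-subset $S$ of $D$. Query $F\cup S$ to obtain a reward $r$, and set
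\[
\Psi(D,F)=\frac{c_m\,m\,r}{\sqrt{k(m-k)}}\Big(\one_S-\frac km\one_D\Big).
\]
With $r_B$ a sampled reward of $B$, and all samples independent, put
\begin{align*}
Y&=\frac{\mu(N)}n\one_N+\Psi(N,\varnothing),\\
Y^B&=\frac{r_B}{|B|}\one_B+\frac{\mu(N)-r_B}{n-|B|}\one_{N\setminus B}
+\Psi(B,\varnothing)+\Psi(N\setminus B,B).
\end{align*}
A copy of $Y$ costs one query, and a copy of $Y^B$ costs at most three.

\begin{lemma}\label{lem:est}
The vectors $Y$ and $Y^B$ lie in $H_N$ and have means $\phi$ and $\phi^B$. If $\xi$ is $Y-\phi$ or $Y^B-\phi^B$, then
\[
\E e^{\lambda\ip a\xi}\le e^{21\lambda^2}
\qquad\text{whenever }\|a\|_2=1\text{ and }|\lambda|\le\frac1{8\sqrt n}.
\]
\end{lemma}

\begin{algo}[\texttt{Estimate-and-Certify}]
For $\ell=1,2,\dots$:
\begin{enumerate}
\item Set $\epsilon_\ell=2^{-\ell}/n$ and $\delta_\ell=\delta/(4\ell^2)$.
\item Let $z$ be the average of $\lceil84\epsilon_\ell^{-2}\log(2n/\delta_\ell)\rceil$ fresh copies of $Y$.
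\item If $\texttt{Certify}(z,\epsilon_\ell,\delta_\ell)$ accepts, return $z$.
\end{enumerate}
\end{algo}

The test \texttt{Certify} calls the following feedback routine. Both use a small absolute constant $\eta\in(0,1/16]$, fixed in Appendix~\ref{app:stop}.

\begin{algo}[\texttt{Steer}]
The input is $u\in[-1,1]^n$, $z\in H_N$ and $\epsilon\in(0,1/n]$. Set
\[
\tau=\lceil(\eta\epsilon)^{-2}\rceil,\qquad h=\frac2{\epsilon\tau},\qquad
q=\lceil n/4\rceil,\qquad u_0=u-\frac{u(N)}n\one_N.
\]
For $t=1,\dots,\tau$:
\begin{enumerate}
\item Let $b$ be the integer in $[q,n-q]$ nearest to the number of positive entries of $u_{t-1}$.
\item Let $B_t$ index the $b$ largest entries of $u_{t-1}$, with ties broken arbitrarily.
\item Draw a fresh $Y^{B_t}$ and set $u_t=u_{t-1}+h(Y^{B_t}-z)$.
\end{enumerate}
Return $v=u_\tau$.
\end{algo}

\texttt{Steer} needs inputs with bounded entries, while its outputs are small only in mean square. A theorem of Kashin converts one kind of bound into the other with constant loss.

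\begin{theorem}[\textbf{Kashin} \cite{Kashin}; see \cite{LV} for this form]\label{thm:kashin}
There is an absolute constant $\kappa$ such that, for every $L\ge1$, some real $L\times2L$ matrix $\Phi$ with orthonormal rows has the following property. Every $x\in\R^L$ equals $\Phi u$ for some $u$ with $\|u\|_\infty\le\kappa\av x$.
\end{theorem}

Let $p=\lceil\log n\rceil$, and fix such a matrix $\Phi$ for $L=2p$.

\begin{algo}[\texttt{Certify}]
The input is $z\in H_N$, $\epsilon\in(0,1/n]$ and $\delta$. Set $K=3+p+\lceil\log(1/\delta)/p\rceil$ and $V_0=0\in\R^{n\times8p}$. For $k=1,\dots,K$:
\begin{enumerate}
\item Draw $G_k\in\R^{8p\times2p}$ and $G_k'\in\R^{n\times2p}$ with independent standard Gaussian entries. Set $W_k=V_{k-1}G_k/\sqrt{8p}+\eta G_k'$.
\item Set $\rho_k=\max_i\av{W_k^\top e_i}$.
\item Find $U_k\in[-1,1]^{n\times4p}$ with $W_k=\kappa\rho_kU_k\Phi^\top$.
\item For each column $u$ of $U_k$, run $\texttt{Steer}(u,z,\epsilon)$ and $\texttt{Steer}(-u,z,\epsilon)$. The $8p$ outputs are the columns of $V_k$.
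\end{enumerate}
Accept if and only if $\rho_1\cdots\rho_K\le\eta^{K/2}$.
\end{algo}

Step 3 is one linear feasibility problem per row, and Theorem~\ref{thm:kashin} guarantees a solution.

\section{Main Results}

We begin with lower bounds. They hold already for Bernoulli rewards.

\begin{theorem}\label{thm:lower}
Let $\alpha=1-\vs\binom n2$ and $m=\min\{\lfloor n/2\rfloor,\lfloor\alpha/(2n\vs)\rfloor\}$. If $m\ge1$, then
\[
T^\star(n,\vs,\delta)\ge\frac{\alpha\log(m/\delta)}{84\,n^2\vs^2}.
\]
\end{theorem}

The proof forms $m$ pairs of players and secretly favours one member of each pair by the additive amount $n\vs$. This preserves strict convexity and makes the $2^m$ cores disjoint, which overcomes the two obstacles to a lower bound described in \cite{Tran}. Some dependence on $\alpha$ is needed: if $\alpha=0$, the only possible mean function is $\mu(S)=\vs\binom{|S|}2$.

Not knowing $\vs$ has a further cost.

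\begin{proposition}\label{prop:lil}
Suppose that a single algorithm, for every $\vs>0$, learns all $\vs$-strictly convex games on $n$ players with $T(\vs)$ samples. Then
\[
\limsup_{\vs\to0}\frac{n^2\vs^2\,T(\vs)}{\log\log(1/\vs)}\ge\frac1{30}.
\]
\end{proposition}

\subsection{On the Stopping Condition}

For one run of \texttt{Steer}, define the accumulated noise and its size in direction $a$ by
\[
M_t=h\sum_{s\le t}\big(Y^{B_s}-\phi^{B_s}\big),
\qquad\zeta(a)=\max_{0\le t\le\tau}|\ip a{M_t}|.
\]
For a fixed unit vector $a$, $\zeta(a)$ is typically $O(\eta)$. The next lemma holds for every realisation of the noise.

\begin{lemma}\label{lem:steer}
Let $v$ be the output of $\textnormal{\texttt{Steer}}(u,z,\epsilon)$.
\begin{enumerate}
\item[(i)] If the game is convex and $z\notin\Core$, there is a unit vector $a$, depending only on $z$ and the game, such that $\ip av\ge\ip au-\zeta(a)$.
\item[(ii)] If the game is $\vs$-strictly convex and $\|z-\phi\|_\infty\le\epsilon\le n\vs/16$, then for every $i$,
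\[
|v_i|\le2\zeta(e_i)+\frac2n\sum_{l=1}^n\zeta(e_l)+3h.
\]
\end{enumerate}
\end{lemma}

In case (ii) the routine shrinks every coordinate to size $O(\eta)$. In case (i) the component along $a$ survives for one of the inputs $\pm u$. This component is initially only about $n^{-1/2}$ of the length of $u$, too small to see. Each stage of \texttt{Certify} rescales the outputs, so a surviving component becomes visible after $O(\log n)$ stages.

\begin{theorem}[\textbf{Testing core membership}]\label{thm:test}
$\textnormal{\texttt{Certify}}(z,\epsilon,\delta)$ makes $O(\epsilon^{-2}(\log^2n+\log(1/\delta)))$ queries.
\begin{enumerate}
\item[(i)] If the game is convex and $z\notin\Core$, it accepts with probability at most $\delta$.
\item[(ii)] If the game is $\vs$-strictly convex and $\|z-\phi\|_\infty\le\epsilon\le n\vs/16$, it accepts with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

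Part (i) holds however small the violation is. Its proof follows a single violated constraint, so there is no union bound over coalitions.

\subsection{Sample Complexity Analysis}

\begin{theorem}[\textbf{Optimal rate}]\label{thm:main}
In every $\vs$-strictly convex game, the average of $T$ independent copies of $Y$ lies in $\Core$ with probability at least $1-2n\exp(-Tn^2\vs^2/1344)$. For all $n\ge2$, $\delta\le1/4$ and $0<\vs\le1/(2n^2)$,
\[
\frac{\log(n/\delta)}{224\,n^2\vs^2}\le T^\star(n,\vs,\delta)
\le\left\lceil\frac{1344\log(2n/\delta)}{n^2\vs^2}\right\rceil.
\]
\end{theorem}

The queries of this estimator are non-adaptive and do not depend on $\vs$. Adaptive sampling therefore cannot improve the order of the minimax rate. In Theorem~\ref{thm:lower} we always have $m\ge\lfloor\alpha n/8\rfloor$. Hence, for each fixed $\alpha_0>0$, the same rate holds for all $\vs\le(1-\alpha_0)/\binom n2$ and $n\ge8/\alpha_0$, with a lower constant that depends on $\alpha_0$.

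The next theorem is in the same setting as \eqref{eq:old}: the algorithm is given neither $\vs$ nor a budget.

\begin{theorem}[\textbf{Unknown $\vs$}]\label{thm:adaptive}
On every convex game, \textnormal{\texttt{Estimate-and-Certify}} returns a point outside $\Core$ with probability at most $\delta/2$. It learns every $\vs$-strictly convex game with
\[
O\!\left(\frac{\log^2n+\log(1/\delta)+\log\log(16/\vs)}{n^2\vs^2}\right)
\]
samples.
\end{theorem}

If $\delta\le n^{-\log n}$, the first term is absorbed by the second. The two remaining terms are those required by Theorem~\ref{thm:lower} and Proposition~\ref{prop:lil}.

\subsection{Beyond Strict Convexity}

\begin{definition}[\textbf{Splitting gap}]
The splitting gap of a convex game is
\[
\gamma=\min_{S\text{ nontrivial}}\big(\mu(N)-\mu(S)-\mu(N\setminus S)\big).
\]
\end{definition}

The core has dimension $n-1$ exactly when $\gamma>0$. Indeed, if $\gamma=0$, some nontrivial constraint is tight on the whole core. If $\gamma>0$, an order that puts $S$ last satisfies the constraint of $S$ strictly, so $\phi$ satisfies every nontrivial constraint strictly. The following result thus covers all convex games outside the low-dimensional case excluded in \cite{Tran}.

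\begin{theorem}\label{thm:general}
There is an algorithm that, without knowing $\gamma$, learns every convex game with splitting gap $\gamma>0$ with
\[
O\!\left(\frac{n^3\big(\log(n/\delta)+\log\log(16/\gamma)\big)}{\gamma^2}\right)
\]
samples. For $\gamma\le1/32$, any algorithm that learns all convex games with splitting gap $\gamma$ needs $\Omega(n^2\gamma^{-2}\log(n/\delta))$ samples.
\end{theorem}

Like \texttt{Common-Points-Picking}, this algorithm returns an average of estimated vertices. It chooses them adaptively, seeking out the directions in which the vertices seen so far are least spread. It is given in Appendix~\ref{app:general}.

\section{Conclusion and Future Work}

The minimax cost of learning the expected core of a strictly convex game is $\Theta(\log(n/\delta)/(n^2\vs^2))$. Nearly the same cost is attainable without knowing $\vs$, and convex games remain learnable whenever the core is full-dimensional. Two gaps remain. For unknown $\vs$, we do not know whether $\log^2n$ can be replaced by $\log n$. For general convex games, our bounds differ by a factor of $n$, apart from the iterated logarithm. The absolute constants in \texttt{Certify} are also large, and a practical version would need a sharper analysis.

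\appendix

\section{Convex Games and Lower Bounds}

\subsection{The Margin and the Estimators}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:margin}}]
Draw a uniform order. Move $B$ to the front, keeping the relative orders within $B$ and within $N\setminus B$. The result is uniform among the orders that put $B$ first. A player in $B$ only loses predecessors, on average $(n-|B|)/2$ of them. A player outside $B$ only gains predecessors, on average $|B|/2$ of them. Each additional predecessor raises a marginal contribution by at least $\vs$. This proves (i).

For nontrivial $S$ we have $\phi^S(S)=\mu(S)$. Summing (i) over $S$ gives
\[
\phi(S)-\mu(S)\ge\frac\vs2|S|(n-|S|)\ge\frac{n\vs}4\min\{|S|,n-|S|\}.
\]
Since $(x-\phi)(N)=0$, we also have $|(x-\phi)(S)|\le\|x-\phi\|_\infty\min\{|S|,n-|S|\}$. This proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:est}}]
The coordinates of $\Psi=\Psi(D,F)$ sum to zero, so $Y,Y^B\in H_N$. Fix $i\in D$. Let $\mu_k^+$ and $\mu_k^-$ be the averages of $\mu(F\cup S)$ over the $k$-subsets of $D$ that do and do not contain $i$. Given $k$, the mean of $r(\one[i\in S]-k/m)$ is $k(m-k)m^{-2}(\mu_k^+-\mu_k^-)$. Therefore
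\[
\E\Psi_i=\frac1m\sum_{k=1}^{m-1}(\mu_k^+-\mu_k^-)
=\frac1m\sum_{k=1}^m(\mu_k^+-\mu_{k-1}^-)-\frac{\mu(F\cup D)-\mu(F)}m.
\]
The first term on the right is the mean marginal contribution of $i$ when $D$ follows $F$ in uniform order. Hence $\E Y=\phi$ and $\E Y^B=\phi^B$.

By convexity of the integrand, $c_m\le\int_0^m(t(m-t))^{-1/2}dt=\pi$. Given $k$, the vector $\one_S-\frac km\one_D$ has mean zero, squared norm $k(m-k)/m$, and covariance at most $\frac{k(m-k)}{m(m-1)}I$ on $\R^D$. So
\[
\|\Psi\|_2\le\pi\sqrt m,\qquad\E\ip a\Psi^2\le2\pi^2\sum_{i\in D}a_i^2.
\]
In $Y^B$, the two $\Psi$ terms have disjoint supports, and $r_B$ multiplies a vector of norm at most $\sqrt2$. For both estimators and unit $a$, it follows that
\[
|\ip a\xi|\le2\pi\sqrt n+\sqrt2\le8\sqrt n,\qquad
\E\ip a\xi^2\le2\pi^2+\tfrac12\le21.
\]
Now use $e^t\le1+t+t^2$ for $|t|\le1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:lil}}

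All rewards in this subsection are Bernoulli. Run an algorithm for at most $T$ queries on games $\mu,\mu'$ with $\mu(N)=\mu'(N)$. Let $P,P'$ be the laws of the transcript and the output, if there is one. The chain rule and data processing give, for every event $F$,
\begin{equation}\label{eq:chain}
\kl(P(F),P'(F))\le\KL(P,P')=\E_P\sum_t\kl(\mu(S_t),\mu'(S_t)),
\end{equation}
where $S_t$ runs over the queries made. We also use the elementary bounds
\begin{equation}\label{eq:kl}
x\log(1/y)-\log2\le\kl(x,y)\le(x-y)^2\Big(\frac1y+\frac1{1-y}\Big).
\end{equation}

Let $\nu\ge0$ be a convex game with $\nu(N)\le1-\alpha$. Take an integer $1\le m\le n/2$ and $\Delta>0$ with $m\Delta\le\alpha/2$, and put $\beta=\alpha/(8m)$. For $b\in\{0,1\}^m$, let $D_b=\{2j-b_j:j\in[m]\}$ and
\begin{equation}\label{eq:family}
\mu_b(S)=\nu(S)+\beta\,|S\cap[2m]|+\Delta\,|S\cap D_b|.
\end{equation}
These games take values in $[0,1-\alpha/4]$ and share the value of $N$. They differ from $\nu$ by additive functions, so they have the same strict convexity constant and splitting gap. Write $\mathcal C_b$ for the core of $\mu_b$, and $b^j$ for $b$ with bit $j$ flipped.

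\begin{lemma}\label{lem:cube}
Suppose that, for every $b$,
\begin{enumerate}
\item[(a)] each $x\in\mathcal C_b$ lies in $\mathcal C_{b^j}$ for at most $m/8$ indices $j$;
\item[(b)] the sets $\mathcal C_{b^j}\setminus\mathcal C_b$, $j\in[m]$, are pairwise disjoint.
\end{enumerate}
If an algorithm learns every $\mu_b$ with $T$ samples, then $T\ge\alpha\log(m/\delta)/(84\Delta^2)$.
\end{lemma}

\begin{proof}
Suppose $S$ splits exactly $k$ of the pairs $\{2j-1,2j\}$. Only these $j$ have $\mu_{b^j}(S)\ne\mu_b(S)$. For them the difference is $\pm\Delta$, and $\beta k\le\mu_{b^j}(S)\le1-\alpha/4$. By \eqref{eq:kl},
\[
\sum_{j=1}^m\kl(\mu_b(S),\mu_{b^j}(S))
\le\Delta^2\Big(\frac1\beta+\frac{4k}\alpha\Big)\le\frac{12m\Delta^2}\alpha.
\]
By \eqref{eq:chain}, the average of $\KL(P_b,P_{b^j})$ over $b$ and $j$ is at most $12T\Delta^2/\alpha$.

Let $F_{b,j}$ be the event that the output lies in $\mathcal C_b\setminus\mathcal C_{b^j}$. By (a), the average of $P_b(F_{b,j})$ is at least $\frac78(1-\delta)\ge\frac{21}{32}$. The average of $P_{b^j}(F_{b,j})$ equals that of $P_b(F_{b^j,j})$. By (b), for fixed $b$ the events $F_{b^j,j}$ are disjoint failures on $\mu_b$, so this average is at most $\delta/m$. Data processing, joint convexity of $\kl$ and \eqref{eq:kl} now give
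\[
\frac{12T\Delta^2}\alpha\ge\frac{21}{32}\log\frac m\delta-\log2\ge\frac17\log\frac m\delta,
\]
where the last step uses $m/\delta\ge4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Take $\nu(S)=\vs\binom{|S|}2$ and $\Delta=n\vs$ in \eqref{eq:family}. Let $x\in\mathcal C_b$. If $i\in D_b$, then $x_i\ge\mu_b(\{i\})=\beta+n\vs$. If $i\in[2m]\setminus D_b$, then
\[
x_i\le\mu_b(N)-\mu_b(N\setminus i)=\beta+(n-1)\vs.
\]
Thus $x$ determines $b$. The cores are pairwise disjoint, and Lemma~\ref{lem:cube} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:lil}}]
For $k\ge0$ let $\vs_k=2^{-k}/(16n^2)$, and define
\begin{align*}
\mu_\infty(S)&=\tfrac14|S\cap\{1,2\}|+\vs_0\tbinom{|S\setminus\{1\}|}2,\\
\mu_k(S)&=\mu_\infty(S)+\vs_k\big((n+|S|-1)\one[1\in S]-(2n-1)\one[2\in S]\big).
\end{align*}
All these games take values in $[0,1]$ and share the value of $N$. The second differences of $\mu_k$ equal $\vs_k$ for pairs containing player $1$, and $\vs_0$ for other pairs. So $\mu_k$ is $\vs_k$-strictly convex.

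The games $\mu_k$ and $\mu_\infty$ differ by at most $2n\vs_k$, and only where $\mu_\infty\in[1/4,3/4]$. Hence $\kl(\mu_k(S),\mu_\infty(S))\le22n^2\vs_k^2$ for all $S$.

On the core of $\mu_k$ we have $x_1-\frac14\in[n\vs_k,(2n-1)\vs_k]$, so these cores are pairwise disjoint. Let $F_k$ be the event that the algorithm returns a point of the $k$th core within $T(\vs_k)$ queries. Then $\sum_kP_\infty(F_k)\le1$, so $P_\infty(F_k)\le1/k$ for infinitely many $k$. For these $k$, \eqref{eq:chain} and \eqref{eq:kl} give
\[
22n^2\vs_k^2\,T(\vs_k)\ge\tfrac34\log k-\log2.
\]
Finally, $\log k\sim\log\log(1/\vs_k)$ and $3/88>1/30$.
\end{proof}

\section{On the Stopping Condition}\label{app:stop}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:steer}}]
(i) Choose $S$ with $z(S)<\mu(S)$. It is nontrivial because $z\in H_N$. Let $a$ be the unit vector in the direction of $\one_S-\frac{|S|}n\one_N$. Every $\phi^B$ lies in the core, so $\ip a{\phi^B-z}\ge0$. Also $\ip a{u_0}=\ip au$. The claim follows from
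\[
v=u_0+h\sum_{t\le\tau}(\phi^{B_t}-z)+M_\tau.
\]

(ii) Put $d_t=\phi^{B_t}-z$. Both $B_t$ and its complement have at least $n/4$ members, and $n\vs/8\ge2\epsilon$. Lemma~\ref{lem:margin}(i) and $\phi,\phi^{B_t}\in[0,1]^n$ give
\begin{equation}\label{eq:drift}
d_{t,i}\le-\epsilon\ \ (i\in B_t),\qquad
d_{t,i}\ge\epsilon\ \ (i\notin B_t),\qquad|d_{t,i}|\le1+\epsilon.
\end{equation}
Write $\zeta_i=\zeta(e_i)$ and $\bar\zeta=\frac1n\sum_i\zeta_i$. Let $x_t=u_t-M_t$. Then $x_{t+1}=x_t+hd_{t+1}$, $x_t(N)=0$ and $|u_{t,i}-x_{t,i}|\le\zeta_i$. Define
\[
R_t=\max\Big\{0,\ \max_i(|x_{t,i}|-\zeta_i)\Big\},\qquad
\theta_t=\frac{R_t+4\bar\zeta}3.
\]

\textbf{First}, we show that $u_{t,i}>\theta_t$ implies $i\in B_{t+1}$, and that $u_{t,i}<-\theta_t$ implies $i\notin B_{t+1}$. Suppose $u_{t,i}>0$ and $i\notin B_{t+1}$. Then $u_t$ has more than $|B_{t+1}|$ positive entries, so $|B_{t+1}|=n-q$. The set $I=B_{t+1}\cup\{i\}$ has more than $3n/4$ members, each with entry at least $u_{t,i}$. Hence
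\[
\frac{3n}4u_{t,i}\le\sum_{l\in I}(x_{t,l}+\zeta_l)
=\sum_{l\in I}\zeta_l-\sum_{l\notin I}x_{t,l}\le n\bar\zeta+\frac n4R_t,
\]
that is, $u_{t,i}\le\theta_t$. If instead $u_{t,i}<0$ and $i\in B_{t+1}$, then $|B_{t+1}|=q$. The same argument, applied to $-u_t$ and $I=(N\setminus B_{t+1})\cup\{i\}$, gives $u_{t,i}\ge-\theta_t$.

\textbf{Second}, we bound $R_t$. Fix $i$ and a sign $\sigma$. If $\sigma x_{t,i}-\zeta_i>\theta_t$, then $\sigma u_{t,i}>\theta_t$, so $\sigma d_{t+1,i}\le-\epsilon$ by the first step and \eqref{eq:drift}. Otherwise $\sigma x_{t+1,i}-\zeta_i\le\theta_t+h(1+\epsilon)$. Thus
\[
R_{t+1}\le\max\Big\{R_t-h\epsilon,\ \frac{R_t+4\bar\zeta}3+h(1+\epsilon)\Big\}.
\]
Let $R^\star=2\bar\zeta+3h$. The right side is increasing in $R_t$. Since $\epsilon\le1/2$, it equals $R_t-h\epsilon$ when $R_t\ge R^\star$. So $R_{t+1}\le\max\{R_t,R^\star\}-h\epsilon$. As $R_0\le2=\tau h\epsilon$, we obtain $R_\tau\le R^\star$. Finally, $|v_i|\le|x_{\tau,i}|+\zeta_i\le R^\star+2\zeta_i$.
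\end{proof}

In the rest of this appendix, $C$ does not depend on $\eta\in(0,1/16]$. Let $\mathcal F_k$ be the history of \texttt{Certify} just before step 4 of stage $k$. For a unit vector $a$, let $Z_k(a)$ be the root mean square of the values $\zeta(a)$ in the $8p$ runs of that step.

\begin{lemma}\label{lem:noise}
For every fixed unit vector $a$, $\E[Z_k(a)^p\mid\mathcal F_k]\le(C\eta)^p$.
\end{lemma}

\begin{proof}
We have $h^2\tau\le4\eta^2$, $h\le2\eta^2\epsilon$, $\epsilon\le1/n$ and $p\le n$. So $0\le\lambda\le\sqrt p/\eta$ implies $\lambda h\le1/(8\sqrt n)$. Condition on the history before one run. Applying Lemma~\ref{lem:est} to each of its steps gives $\E e^{\pm\lambda\ip a{M_\tau}}\le e^{84\lambda^2\eta^2}$. Doob's $L^2$ inequality for the submartingales $e^{\pm\lambda\ip a{M_t}/2}$ then gives
\begin{equation}\label{eq:doob}
\E e^{\lambda\zeta(a)}\le8e^{84\lambda^2\eta^2}.
\end{equation}
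Let $\zeta^{(1)},\dots,\zeta^{(8p)}$ be the values of $\zeta(a)$ in the successive runs. Take a $1/2$-net $\mathcal N$ of the unit sphere of $\R^{8p}$ with at most $5^{8p}$ points. Since $\|x\|_2\le2\max_{w\in\mathcal N}\ip wx$ for all $x$,
\[
\frac{pZ_k(a)}\eta\le\max_{w\in\mathcal N}\sum_{j=1}^{8p}\frac{\sqrt p\,|w_j|}\eta\,\zeta^{(j)}.
\]
Exponentiate, bound the maximum by a sum, and apply \eqref{eq:doob} run by run. This yields
\[
\E\big[e^{pZ_k(a)/\eta}\mid\mathcal F_k\big]\le40^{8p}e^{84p}.
\]
The lemma follows from $t^p\le e^{pt}$ for $t\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:test}}]
The number of queries is at most $24pK\tau$, and $pK\le p^2+4p+\log(1/\delta)$. This gives the stated cost.

For a fixed unit vector $a$, put $s_k(a)=(\av{V_k^\top a}^2+\eta^2)^{1/2}$. By step 1,
\begin{equation}\label{eq:gauss}
W_k^\top a=s_{k-1}(a)\,g_k,
\end{equation}
where $g_k=g_k(a)$ is standard Gaussian in $\R^{2p}$ and independent of the earlier stages. The moments of the chi-squared distribution and Stirling's formula give
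\begin{equation}\label{eq:chi}
\E\av{g_k}^{\pm p}=p^{\mp p/2}\,\frac{\Gamma(p\pm p/2)}{\Gamma(p)}\le C^p.
\end{equation}

\textbf{Proof of (i).} Take $a$ from Lemma~\ref{lem:steer}(i), and omit it from the notation. Put $\chi_k=\av{W_k^\top a}$. For each column $u$ of $U_k$, one of its two runs satisfies $|\ip au|\le|\ip av|+\zeta$. Hence
\[
\|U_k^\top a\|_2\le\sqrt{8p}\,\big(\av{V_k^\top a}+Z_k\big)\le\sqrt{8p}\;s_k\,(1+Z_k/\eta).
\]
Since $W_k^\top a=\kappa\rho_k\Phi U_k^\top a$ and $\Phi$ has operator norm $1$, we get $\chi_k\le2\kappa\rho_ks_k(1+Z_k/\eta)$. Define
\[
Q_1=\frac1{\av{g_1}},\qquad Q_{k+1}=\frac{2\kappa(1+Z_k/\eta)}{\av{g_{k+1}}}.
\]
By \eqref{eq:gauss}, $\eta=Q_1\chi_1$ and $\chi_k\le\rho_kQ_{k+1}\chi_{k+1}$ for $k<K$. Also $\chi_K\le\|W_K\|_F/\sqrt{2p}\le\sqrt n\,\rho_K$. Chaining these relations gives
\[
\eta\le\sqrt n\prod_{k=1}^K\rho_kQ_k.
\]
Because $K\ge4$, acceptance forces $\prod_kQ_k\ge\eta^{1-K/2}/\sqrt n\ge\eta^{-K/4}/\sqrt n$. On the other hand, Lemma~\ref{lem:noise}, \eqref{eq:chi} and successive conditioning give $\E\prod_kQ_k^p\le C_1^{pK}$ for an absolute constant $C_1$. If $C_1\eta^{1/4}\le1/e$, Markov's inequality yields
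\[
\Pr(\text{accept})\le\big(\sqrt n\,e^{-K}\big)^p\le e^{-p(K-p)}\le\delta.
\]

\textbf{Proof of (ii).} Lemma~\ref{lem:steer}(ii), the triangle inequality and $h\le\eta$ give
\[
s_k(e_i)\le2Z_k(e_i)+\frac2n\sum_lZ_k(e_l)+4\eta.
\]
By Lemma~\ref{lem:noise} and Minkowski's inequality, $\E[s_k(e_i)^p\mid\mathcal F_k]\le(C\eta)^p$. Now \eqref{eq:gauss}, \eqref{eq:chi} and $n\le e^p$ give
\[
\E[\rho_{k+1}^p\mid\mathcal F_k]\le\sum_{i=1}^n\E\big[\av{W_{k+1}^\top e_i}^p\mid\mathcal F_k\big]\le(C_2\eta)^p
\]
for an absolute constant $C_2$. The same bound holds for $\E\rho_1^p$, since $s_0=\eta$. If $C_2\eta^{1/2}\le1/e$, Markov's inequality yields
\[
\Pr\Big(\prod_k\rho_k>\eta^{K/2}\Big)\le(C_2\eta^{1/2})^{pK}\le e^{-pK}\le\delta.
\]
We fix $\eta=\min\{1/16,(eC_1)^{-4},(eC_2)^{-2}\}$, which meets both requirements.
\end{proof}

\section{Sample Complexity Analysis}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
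Let $\bar Y$ be the average of $T$ copies of $Y$, and let $0<\epsilon\le1/n$. Apply Lemma~\ref{lem:est} with $\lambda=\epsilon/42$ and $a=\pm e_i$. Chernoff's bound and a union bound give
\begin{equation}\label{eq:conc}
\Pr(\|\bar Y-\phi\|_\infty>\epsilon)\le2n\,e^{-T\epsilon^2/84}.
\end{equation}
Take $\epsilon=n\vs/4\le1/n$. Lemma~\ref{lem:margin}(ii) gives the first claim and the upper bound on $T^\star$.

If $\vs\le1/(2n^2)$, then $\alpha\ge3/4$ and $m=\lfloor n/2\rfloor$ in Theorem~\ref{thm:lower}. Since $n/m\le3\le m/\delta$, we have $\log(m/\delta)\ge\frac12\log(n/\delta)$. This gives the lower bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:adaptive}}]
Each call of \texttt{Certify} uses fresh samples, so Theorem~\ref{thm:test} applies conditionally on $z$. The probability of ever accepting a point outside the core is at most $\sum_\ell\delta_\ell\le\delta/2$.

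Now let the game be $\vs$-strictly convex, and put $\ell^\star=\lceil\log_2(16/(n^2\vs))\rceil\ge2$. Then $n\vs/32<\epsilon_{\ell^\star}\le n\vs/16$. By \eqref{eq:conc} and Theorem~\ref{thm:test}(ii), the algorithm continues past epoch $\ell^\star$ with probability at most $2\delta_{\ell^\star}\le\delta/2$. The cost up to the end of that epoch is at most
\[
C\sum_{\ell\le\ell^\star}\frac{\log^2n+\log(1/\delta_\ell)}{\epsilon_\ell^2}
\le C\,\frac{\log^2n+\log(1/\delta)+\log\ell^\star}{n^2\vs^2},
\]
and $\log\ell^\star=O(\log\log(16/\vs))$.
\end{proof}

\section{Convex Games with a Full-Dimensional Core}\label{app:general}

For an order $\omega$, query each nontrivial prefix once, and use the known values at $\varnothing$ and $N$. Successive differences give an unbiased estimate $\hat\phi^\omega\in H_N\cap[-1,1]^n$ of $\phi^\omega$. Put $m=n-1$. All matrices below are $m\times m$.

\begin{algo}[\texttt{Spread}]
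The input is $\epsilon\in(0,1]$ and $\delta$. Set $\lambda=\epsilon/(16n)$ and $J=\lceil128n\epsilon^{-2}\log(3n/\delta)\rceil$. For $t=1,\dots,J$:
\begin{enumerate}
\item Set $X_t=\exp(-\lambda\sum_{s<t}\hat A_s)$.
\item For each $j\in[m]$, let $\omega$ list the players in increasing order of the entries of $(X_te_j,0)\in\R^n$, and let $\bar\omega$ be the reverse order. With fresh samples, form $\hat d_{t,j}=\hat\phi^\omega-\hat\phi^{\bar\omega}$.
\item Let column $j$ of $\hat D_t$ be $\hat d_{t,j}$ without its last entry. Set $\hat A_t=(\hat D_t+\hat D_t^\top)/2$.
\end{enumerate}
If $\frac1J\sum_t\hat A_t\succeq\frac\epsilon2I$, return the average $\hat c$ of all $2mJ$ estimated marginal vectors. Otherwise return nothing.
\end{algo}

\begin{lemma}\label{lem:spread}
On every convex game, $\textnormal{\texttt{Spread}}(\epsilon,\delta)$ returns a point outside $\Core$ with probability at most $\delta$. If $\epsilon\le\gamma$, it returns nothing with probability at most $\delta$.
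\end{lemma}

\begin{proof}
Let $d_{t,j}$, $D_t$, $A_t$ and $c$ be the corresponding quantities formed from the true marginal vectors of the chosen orders. Put $\Xi_t=\hat A_t-A_t$, and let $\E_t$ denote expectation given the earlier rounds. We use the Golden--Thompson inequality, $\tr e^{A+B}\le\tr(e^Ae^B)$ for symmetric $A,B$.

\textbf{First step: moments.} In $\ip a{\hat\phi^\omega}$, each reward is multiplied by the difference of two consecutive entries of $a$ in the order $\omega$. Each reward has variance at most $1/4$, so $\ip a{\hat\phi^\omega}$ has variance at most $\|a\|_2^2$. Thus the columns of $E=\hat D_t-D_t$ are conditionally independent and centred, with covariance at most $2I$. Both $\E_tEE^\top$ and $\E_tE^\top E$ are then at most $2nI$, and so is $\E_t\Xi_t^2$.

Marginal vectors are nonnegative with norm at most $1$, so $\|A_t\|^2\le\|D_t\|_F^2\le2n$. Therefore $\E_t\hat A_t^2\preceq4nI$. Entrywise bounds give $\|\hat A_t\|,\|\Xi_t\|\le3n\le1/\lambda$. From $e^x\le1+x+x^2$ on $[-1,1]$ we obtain
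\begin{equation}\label{eq:mgf}
\E_te^{\lambda\Xi_t}\preceq\Big(1+\frac{\lambda\epsilon}8\Big)I,\qquad
\E_te^{-\lambda\hat A_t}\preceq\Big(1+\frac{\lambda\epsilon}4\Big)I-\lambda A_t.
\end{equation}

\textbf{Second step: a returned point is stable.} Golden--Thompson and \eqref{eq:mgf}, applied round by round, give $\E\tr\exp(\lambda\sum_t\Xi_t)\le ne^{J\lambda\epsilon/8}$. By Markov's inequality, $\frac1J\sum_t\Xi_t\preceq\frac\epsilon4I$ except with probability $ne^{-J\lambda\epsilon/8}\le\delta/3$.

Each coordinate of $\hat c-c$ is an average of $2mJ$ martingale differences, each with conditional range of length at most $2$. By the Azuma--Hoeffding inequality, $\|\hat c-c\|_\infty\le\epsilon/(8m)$ except with probability $2ne^{-J\epsilon^2/(64m)}\le2\delta/3$.

Suppose both bounds hold and a point is returned. Then $\bar A=\frac1J\sum_tA_t\succeq\frac\epsilon4I$. Every nontrivial coalition $S'$ is $S$ or $N\setminus S$ for some nonempty $S\subseteq[m]$. For any two core points $y,y'$,
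\[
\big(y(S')-\mu(S')\big)+\big(y'(S')-\mu(S')\big)\ge|(y-y')(S')|=|(y-y')(S)|.
\]
Summing over the chosen pairs of orders gives
\[
c(S')-\mu(S')\ge\frac1{2mJ}\sum_t\sum_{j\in S}d_{t,j}(S)
=\frac{\one_S^\top\bar A\one_S}{2m}\ge\frac{\epsilon|S|}{8m}.
\]
Since $|(\hat c-c)(S')|=|(\hat c-c)(S)|\le\epsilon|S|/(8m)$, we conclude that $\hat c\in\Core$.

\textbf{Third step: a point is returned if $\epsilon\le\gamma$.} Fix $t$ and $j$, and let $u=(X_te_j,0)$. A level set $S_\theta=\{i:u_i>\theta\}$ is a suffix of $\omega$ and a prefix of $\bar\omega$. Hence
\[
d_{t,j}(S_\theta)=\mu(N)-\mu(N\setminus S_\theta)-\mu(S_\theta).
\]
This is at least $\gamma$ if $S_\theta$ is nontrivial, and zero otherwise. For $0\le\theta<u_j$, the set $S_\theta$ contains $j$ but not $n$. Since $d_{t,j}(N)=0$,
\[
\ip{d_{t,j}}u=\int_\R d_{t,j}(S_\theta)\,d\theta\ge\gamma\,(X_t)_{jj}.
\]
Summing over $j$ gives $\tr(X_tA_t)\ge\epsilon\tr X_t$. By Golden--Thompson and \eqref{eq:mgf}, $\E_t\tr X_{t+1}\le(1-3\lambda\epsilon/4)\tr X_t$. So $\E\tr X_{J+1}\le ne^{-3J\lambda\epsilon/4}$. If nothing is returned, then $\tr X_{J+1}>e^{-J\lambda\epsilon/2}$. This has probability at most $ne^{-J\lambda\epsilon/4}\le\delta$.
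\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
For the upper bound, run $\texttt{Spread}(2^{-\ell},\delta/(4\ell^2))$ for $\ell=1,2,\dots$ until a point is returned. By Lemma~\ref{lem:spread}, a point outside the core is returned with probability at most $\delta/2$. The algorithm continues past the first $\ell$ with $2^{-\ell}\le\gamma$ with probability at most $\delta/4$. Call $\ell$ makes $2m^2J=O(4^\ell n^3\log(n\ell/\delta))$ queries. Summing gives the stated bound.

For the lower bound, use the family \eqref{eq:family}, now with $m=\lfloor n/2\rfloor$, and with $\nu(S)=\gamma\one[S=N]$, $\alpha=1/2$ and $\Delta=8\gamma/m$. Then $m\Delta\le\alpha/2$, and each game is convex with splitting gap $\gamma$. Let $y^b_i=\mu_b(\{i\})$. The core is
\[
\mathcal C_b=\{x:x\ge y^b,\ (x-y^b)(N)=\gamma\}.
\]
A point of $\mathcal C_b\cap\mathcal C_{b^j}$ exceeds $y^b$ by at least $\Delta$ at one member of pair $j$. This can happen for at most $\gamma/\Delta=m/8$ pairs, which is condition (a) of Lemma~\ref{lem:cube}. For $j\ne l$, a point of $\mathcal C_{b^j}\cap\mathcal C_{b^l}$ dominates $\max\{y^{b^j},y^{b^l}\}\ge y^b$, so it lies in $\mathcal C_b$. This is condition (b). The lemma gives $T=\Omega(n^2\gamma^{-2}\log(n/\delta))$.
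\end{proof}

\end{document}
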